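\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Characterization of the scattering data for discrete Schr\"odinger
operators on the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
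\maketitle

\begin{abstract}
We determine which families of unitary operators are the scattering matrices
of finitely supported real potentials on the hexagonal lattice. The necessary
and sufficient conditions are finite range, analyticity in the energy with
non-negative residues, boundedness of the amplitude at infinite energy near
the forward direction, and Levinson's formula. No smallness or genericity is
assumed. The same theorem holds on the triangle lattice and on $\Z^d$ for
every $d\ge2$. We also characterize the scattering matrices of arbitrary
finite defects of these lattices.
\end{abstract}

\medskip{\it Mathematics Subject Classification{\rm :}}
81U40, 39A12, 47A40, 47B39

\section{Introduction}

An inverse scattering problem has three parts: the uniqueness of the
potential, its reconstruction, and the characterization of the data, that is,
the description of the range of the map from potentials to scattering
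matrices. For Schr\"odinger operators in one dimension, all three are settled
by the theory of Gel'fand--Levitan \cite{GL} and Marchenko \cite{Ma}. In
higher dimensions the first two follow from the high-energy Born approximation
(Faddeev \cite{F1}). The third is harder. The amplitude depends on more
variables than the potential, and one has to find the relations which express
that the interaction is local. This problem was studied by Faddeev \cite{F2},
Newton \cite{Ne}, Khenkin and Novikov \cite{KN} and Weder \cite{We}, and, for
boundary data of the wave equation, by Belishev and Vakulenko \cite{BV}. Their
conditions bear on auxiliary objects, such as Faddeev's generalized amplitudes
or the solution of a generalized Marchenko equation.

The discrete theory goes back to Eskina \cite{Es} and Case and Kac \cite{CK}.
Isozaki and Korotyaev \cite{IK} reconstructed a finitely supported potential
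on $\Z^d$ from the S-matrix of all energies by a complex Born approximation,
and Ando \cite{An} did so on the hexagonal lattice. Later work treats a fixed
energy (Isozaki and Morioka \cite{IM}, Ando, Isozaki and Morioka \cite{AIM2})
and perturbations of the graph (\cite{AIM2}, Bl{\aa}sten, Exner, Isozaki,
Lassas and Lu \cite{BEILL}). In \cite{IK,An,IM,AIM2,BEILL} the data are
assumed to come from an operator of the class considered. As far as we know,
the range of the scattering map has not been described for any lattice of
dimension $d\ge2$.

In this paper we describe it, for the class of potentials of \cite{An} and
\cite{IK}. We first fix the notation. We realize the hexagonal lattice as the
graph
\[
\Gamma=\{x\in\Z^3;\ x_1+x_2+x_3\in\{0,1\}\},\qquad
x\sim y\iff x-y\in\{\pm\be_1,\pm\be_2,\pm\be_3\}.
\]
The free Hamiltonian on $l^2(\Gamma)$ is $(H_0f)(x)=\sum_{y\sim x}f(y)$, as in
\cite{An}. Its spectrum is $[-3,3]$ and its thresholds are
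$\cT=\{0,\pm1,\pm3\}$. We put $I=[-3,3]\setminus\cT$. The plane wave
$w^x=w_1^{x_1}w_2^{x_2}w_3^{x_3}$ solves $(H_0-z)u=0$ when $w$ belongs to
\[
\cM^{\C}_z=\{w\in(\C\setminus\{0\})^3;\
w_1+w_2+w_3=w_1^{-1}+w_2^{-1}+w_3^{-1}=z\}.
\]
For $\lambda\in I$, the points of $\cM_\lambda^\C$ with all $|w_j|=1$ form the
Fermi curve $\cM_\lambda$. The S-matrix acts on $L^2(\cM_\lambda)$, with the
measure specified in Section 2.

Now let $S(\lambda)=1-2\pi iA(\lambda)$, $\lambda\in I$, be any family of
operators on $L^2(\cM_\lambda)$. We disregard finitely many values of
$\lambda$, and we put $\det S(\lambda)=1$ outside the spectrum. Let
$\Sigma=\{x\in\Gamma;\ x_1-x_2\in\{0,1\}\}$. We consider four conditions.

\begin{description}
\item[(C1) Unitarity and finite range.] $S(\lambda)$ is unitary, and for some
finite set $\Sigma_0\subset\Sigma$ the integral kernel of $A(\lambda)$ has the
form
\begin{equation}\label{amp}
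a(\lambda;w,w')=\sum_{x,y\in\Sigma_0}t(\lambda;x,y)\,w^{-x}w'^{\,y}.
\end{equation}
\end{description}
By Lemma \ref{normal}, the last requirement only says that the kernel is a
trigonometric polynomial of bounded degree with frequencies in $\Gamma$. The
restriction to $\Sigma$ makes the matrix $t(\lambda)$ unique.

\begin{description}
\item[(C2) Analyticity.] There is a finite set $\cE$, $\cT\subset\cE\subset\R$,
with the following properties.

(a) $t$ extends holomorphically to a neighborhood of
$\overline{\C_+}\setminus\cE$, is Hermitian on $\R\setminus(I\cup\cE)$, and
grows at most polynomially as $z\to\infty$ in $\overline{\C_+}$.

(b) For $e\in\cE$, $(z-e)t(z)$ has a limit $C_e\ge0$ as $z\to e$ in
$\overline{\C_+}$.

(c) For $e\in\cE$, let $k_e$ be the infimum of the numbers $k\ge0$ such that
all minors of $t(z)$ are $O(|z-e|^{-k})$. Then $\det S$ has one-sided limits
at $e$, and $\det S(e+0)=\exp(2\pi ik_e)\det S(e-0)$.

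\item[(C3) Causality.] The continuation $a(z;w,w')$ of \eqref{amp} stays
bounded as $z\to+\infty$ along the real axis, uniformly for
$w,w'\in\cM_z^\C$ with positive entries and $1/2\le w_j'/w_j\le2$.

\item[(C4) Levinson's formula.] Let $\Delta$ be the sum of the increments of
$\arg\det S$ over the intervals of $\R\setminus\cE$. Then the number
\[
\nu=\sum_{e\in\cE}k_e+\frac{\Delta}{2\pi}
\]
is zero.
\end{description}

Outside the spectrum $k_e=\operatorname{rank}C_e$, and at a threshold $k_e$
accounts for eigenvalues and resonances. On the hexagonal lattice the $k_e$
turn out to be integers, so that $\Delta/2\pi$ is the winding number of
$\det S$. Our main result is the following.

\begin{theorem}\label{main}
A family $S(\lambda)$ is the S-matrix of $H_0+q$ for a finitely supported real
potential $q$ if and only if it satisfies {\rm(C1)--(C4)}. The potential is
unique, and it is read off from the formula
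\begin{equation}\label{born}
a(z;w,w')=\sum_{x\in\Gamma}q(x)\,(w'/w)^x+O(z^{-1}),
\end{equation}
which holds in the region of {\rm(C3)}.
\end{theorem}

The uniqueness is the theorem of \cite{An}, and \eqref{born} is a form of the
complex Born approximation of \cite{IK,An}. The substance of Theorem
\ref{main} is the existence of $q$. Conditions (C1), (C2) and (C4) are of the
kind familiar from one dimension. Condition (C3) is a linear constraint on
finitely many Laurent coefficients of $t$ at infinity, and it accounts for all
the overdetermination of the problem. We do not assume reciprocity, nor that
the limit of the amplitude depends only on the momentum transfer. Both are
consequences.

The operator $H_0$ is the tight binding model of graphene, where one also meets
vacancies, adatoms and altered bonds. By a \emph{finite defect} we mean an
operator $(H_0\oplus0)+B$ on $l^2(\Gamma)\oplus\C^n$, $n\ge0$, where $B$ is a
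Hermitian matrix with finitely many non-zero entries.

\begin{theorem}\label{defect}
A family $S(\lambda)$ is the S-matrix of a finite defect if and only if it
satisfies {\rm(C1)} and {\rm(C2)}. In that case $\nu$ is an integer, and
{\rm(C3)} implies $\nu\ge0$.
\end{theorem}

For a system with finitely many one-dimensional leads, a description of this
kind is given in \cite{Net}. For Levinson's theorem on lattices, see
Bellissard and Schulz-Baldes \cite{BS}.

The proof rests on two opposite inequalities. From (C1) and (C2) we construct
an operator with S-matrix $S$, in which a large finite set
$\Lambda\subset\Gamma$ is replaced by an abstract Hilbert space $X$ with
$\dim X\le|\Lambda|+\nu$. Condition (C3) says that $X$ creates no shortcuts
and preserves the number of shortest paths between exterior vertices. We show
that this forces $\dim X\ge|\Lambda|$, and that in the case of equality $X$ is
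the missing piece of the lattice, carrying a potential. This is a discrete
counterpart of filling minimality and rigidity in Riemannian geometry (Gromov
\cite{Gr}, Burago and Ivanov \cite{BI}).

Section 2 collects the properties of the lattice that we need. Section 3
studies the S-matrix and proves the necessity of (C1) and (C2). In Section 4
we construct the space $X$, and in Section 5 we translate (C3) into resolvent
estimates. The main theorems are proved in Section 6. Section 7 extends them
to the triangle lattice and to $\Z^d$, $d\ge2$. A lemma on thresholds is
proved in the Appendix.

\section{Discrete Schr\"odinger operators on the hexagonal lattice}

We write $C_c(\Gamma')$ for the finitely supported functions on
$\Gamma'\subset\Gamma$, and $\dist$ for the graph distance. A \emph{finite
matrix} is a matrix indexed by $\Gamma$ with finitely many non-zero entries.
Matrices on subsets of $\Gamma$ are extended by zero. The minors of a matrix
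always include the empty minor $1$.

\subsection{Preliminaries}

Let $\cL=\{\ell\in\R^3;\ \max_j\ell_j=1,\ \min_j\ell_j=-1\}$. This is a closed
polygon with six \emph{sides} $\{\ell\in\cL;\ \ell_i=1,\ \ell_j=-1\}$. Its
\emph{corners} are the sign vectors other than $\pm(1,1,1)$. It is connected,
and $-\cL=\cL$.

\begin{lemma}\label{heights}
\begin{enumerate}
\item[\rm(a)] $\dist(x,y)=\max_{\ell\in\cL}\ell\cdot(y-x)$, and the maximum is
attained at a corner.
\item[\rm(b)] For each side $K$ there are $\ell_K\in K$ and a map
$x\mapsto x^K$ with $x^K\sim x$, such that $\ell\cdot x^K=\ell\cdot x+1$ for
all $\ell\in K$, and $\ell_K\cdot y>\ell_K\cdot x$ for all $y\sim x^K$,
$y\ne x$.
\item[\rm(c)] If $x\neq y$, $\ell\in\cL$ and $\ell\cdot(y-x)=0$, then every
neighborhood of $\ell$ in $\cL$ contains an $\ell'$ with $\ell'\cdot(y-x)<0$.
\item[\rm(d)] There is $\ell_0\in\cL$ such that $x\mapsto\ell_0\cdot x$ is
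injective on $\Gamma$. It can be joined to any $\ell_1\in\cL$ by a path
$(\ell_s)_{0\le s\le1}$ in $\cL$ with the following property: if
$\ell_0\cdot(y-x)<0$ and $\ell_s\cdot(y-x)=0$, then
$\ell_{s'}\cdot(y-x)\ge0$ for all $s'>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=y-x\ne0$, and note that $u_1+u_2+u_3\in\{0,\pm1\}$. One of the three
steps from $x$ decreases the $l^1$ distance to $y$, so
$\dist(x,y)=|u|_{l^1}$. The $u_j$ are neither all positive nor all negative,
so $|u|_{l^1}=\sigma\cdot u$ for a corner $\sigma$. This proves (a).

For $K=\{\ell_i=1,\ell_j=-1\}$, take $\ell_K=\be_i-\be_j$, and let $x^K$ be
whichever of $x+\be_i$, $x-\be_j$ lies in $\Gamma$. Along the three edges at
any vertex, $\ell_K$ has the increments $-1,0,1$. This proves (b).

We claim that $\ell\mapsto\ell\cdot u$ has exactly two zeros on $\cL$. If
$\sum u_j=0$, this holds because the projection along $(1,1,1)$ maps $\cL$
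bijectively onto a regular hexagon centered at $0$. Otherwise we may assume
$\sum u_j=1$. The values at four consecutive corners are then the odd numbers
\[
2u_1-1,\quad 1-2u_3,\quad 2u_2-1,\quad 1-2u_1 .
\]
They change sign once or three times. Three changes would require all
$u_j\ge1$ or all $u_j\le0$, which is impossible. This proves the claim.

Since the function is odd, its two zeros are antipodal and it changes sign at
them. This gives (c). For (d), choose $\ell_0$ outside the countable set of
all these zeros, and follow the half of $\cL$ from $\ell_0$ to $-\ell_0$ which
contains $\ell_1$.
\end{proof}

\subsection{Plane waves}

Put $\zeta=(w_1/w_3,w_2/w_3)$, $\alpha=1+\zeta_1+\zeta_2$ and
$\tilde\alpha=1+\zeta_1^{-1}+\zeta_2^{-1}$. For $z\neq0$ the equations of
$\cM_z^\C$ read $\alpha\tilde\alpha=z^2$, $w_3=\tilde\alpha/z$. Writing
$\zeta_j=\exp(i\theta_j)$, we identify $\cM_\lambda$ with the curve
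$|\alpha|=|\lambda|$ in the torus. We give it the measure $dm_\lambda$ defined
by $dm_\lambda\,d\lambda=d\theta/8\pi^2$. By Parseval's formula,
\[
(\cF_0(\lambda)f)(w)=\sum_xf(x)w^{-x},\qquad w\in\cM_\lambda,
\]
is a spectral representation of $H_0$. Let $R_0(z)=(H_0-z)^{-1}$. Then, as
matrices,
\[
\rho(\lambda):=\cF_0(\lambda)^*\cF_0(\lambda)
=\frac1{2\pi i}\bigl(R_0(\lambda+i0)-R_0(\lambda-i0)\bigr).
\]
We put $\rho=0$ outside the spectrum. Part (b) of the next lemma is the
algebraic step in the Rellich type theorems of \cite{AIM1}.

\begin{lemma}\label{normal}
\begin{enumerate}
\item[\rm(a)] For every $z\in\C$ we have
$C_c(\Gamma)=C_c(\Sigma)\oplus(H_0-z)C_c(\Gamma)$. If $\Pi(z)$ is the
projection onto the first summand, then $\Pi(z)\delta_x$ is a polynomial in
$z$ with real coefficients in $C_c(\Sigma)$.
\item[\rm(b)] For $\lambda\in I$, $\cF_0(\lambda)$ is injective on
$C_c(\Sigma)$.
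\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call $x_1-x_2$ the level of $x$. Each vertex has one neighbor on its own
level, one on the level above, and one on the level below. If $x$ has level
$j\ge2$ and $x'$ is its lower neighbor, then $\delta_x-(H_0-z)\delta_{x'}$ is
supported on the levels $j-1$ and $j-2$. Negative levels are treated in the
same way. This gives the decomposition. If $u\neq0$ is finitely supported with
extreme levels $j\le j'$, then $(H_0-z)u$ is non-zero on the levels $j-1$ and
$j'+1$. So the sum is direct.

(b) The polynomial $\alpha\tilde\alpha-c$ is irreducible for
$c\notin\{0,1,9\}$, because the plane cubic
\[
(X_1+X_2+X_3)(X_1X_2+X_2X_3+X_3X_1)=cX_1X_2X_3
\]
is smooth. Indeed, it is smooth at its six points on the coordinate lines. A
singular point off these lines satisfies $\sum X_j=0$ or $X_1^2=X_2^2=X_3^2$,
which gives $c\in\{0,1,9\}$.

Write $\sum f(x)w^x=f_0(\zeta)+w_3f_1(\zeta)$, where the Laurent polynomials
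$f_0,f_1$ correspond to the two sublattices. In these terms
\[
(H_0-\lambda)(u_0,u_1)=(\tilde\alpha u_1-\lambda u_0,\ \alpha u_0-\lambda u_1).
\]
The curve $\cM_\lambda$ is invariant under $w\mapsto w^{-1}$. So if
$\cF_0(\lambda)f=0$, then $\lambda f_0+\tilde\alpha f_1$ vanishes at
infinitely many points of the curve $\alpha\tilde\alpha=\lambda^2$. Hence it
equals $(\alpha\tilde\alpha-\lambda^2)u_0$ for a Laurent polynomial $u_0$.
With $u_1=(\alpha u_0-f_1)/\lambda$ we get $f=(H_0-\lambda)u$, and (a)
applies.
\end{proof}

Next we describe the plane waves at infinite energy. For a corner $\sigma$,
let $N_\sigma$ be the matrix with $N_\sigma(x,x)=-1$, with $N_\sigma(x,y)=1$
if $x\sim y$ and $\sigma\cdot(y-x)=1$, and with all other entries zero. Note
that $N_{-\sigma}=N_\sigma^T$.

\begin{lemma}\label{infinity}
For each corner $\sigma$ there is a real-analytic family $\omega_\sigma(s)$,
$s\in(0,1)$, of vectors with positive entries, such that
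$\omega_{-\sigma}=\omega_\sigma^{-1}$ and the following hold.
\begin{enumerate}
\item[\rm(a)] For each $s$ and large $z>0$ there is a point
$w_\sigma(z,s)\in\cM_z^\C$ with positive entries, whose $j$-th entry is
$z^{\sigma_j}(\omega_\sigma(s)_j+o(1))$ as $z\to+\infty$.
\item[\rm(b)] If $f\in C_c(\Gamma)$ and $\sum_xf(x)\omega_\sigma(s)^x=0$ for
all $s$, then $f$ is a finite linear combination of rows of $N_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By permutations of the coordinates, the inversion $w\mapsto w^{-1}$ and the
automorphism $x\mapsto\be_3-x$ of $\Gamma$, it suffices to treat
$\sigma=(1,1,-1)$. Let $\omega_\sigma(s)=(s,1-s,1)$. The point
$w=(su,(1-s)u,\eta/z)$ with $u=z-\eta/z$ lies in $\cM_z^\C$ if
\[
\frac1\eta=1-\frac1{s(1-s)(z^2-\eta)} .
\]
This equation has a real solution $\eta=1+O(z^{-2})$, which proves (a).

The rows of $N_\sigma$ are $\delta_{x-\be_3}-\delta_x$ for $\sum x_j=1$, and
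$\delta_{x+\be_1}+\delta_{x+\be_2}-\delta_x$ for $\sum x_j=0$. The former span
the kernel of the map $f\mapsto\sum f(x)u_1^{x_1}u_2^{x_2}$ to Laurent
polynomials. The images of the latter span the ideal generated by
$u_1+u_2-1$. This proves (b).
\end{proof}

\subsection{The free resolvent}

The Neumann series gives
\begin{equation}\label{neumann}
R_0(z;x,y)=O(|z|^{-\dist(x,y)-1}),\qquad z\to\infty .
\end{equation}
The same bound holds for the resolvent of $H_0+q$.

For $e\in\R$, let $\cO_e$ be the ring of convergent power series in
$(z-e)^{1/2}$, and let $L=\log(z-e)$, where $0\le\arg(z-e)\le\pi$.
Half-integer powers will actually occur only in Section 7. The following lemma
is proved in the Appendix.

\begin{lemma}\label{threshold}
$R_0(z;x,y)$ continues holomorphically from $\C_+$ across $\R\setminus\cT$.
Near $e\in\cT$ it equals $\varphi+\psi L$ with $\varphi,\psi\in\cO_e$.
\end{lemma}

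Let $\mathbb F_e$ be the field of fractions of $\cO_e[L]$. By taking the lowest
power of $z-e$ in the numerator and in the denominator, we see that every
non-zero $f\in\mathbb F_e$ satisfies
\begin{equation}\label{hardy}
f(z)=(z-e)^k\,r(L)\,\bigl(1+O(|z-e|^{1/4})\bigr),\qquad
z\to e,\quad z\in\overline{\C_+},
\end{equation}
where $k\in\frac12\Z$ and $r\neq0$ is a rational function. We write
$k=\ord_ef$. This is a valuation, and it is non-negative on $\cO_e[L]$.

Apart from the uniqueness of $q$, the proofs in Sections 3--6 use the lattice
only through Lemmas \ref{heights}--\ref{threshold}.

\section{Scattering matrix and Jost functions}

\subsection{Scattering matrix}

Let $H=(H_0\oplus0)+B$ be a finite defect. Put
$\tilde T(z)=B-B(H-z)^{-1}B$, and let $T(z)$ be its $\Gamma\times\Gamma$
block. The compression of $(H-z)^{-1}$ to $l^2(\Gamma)$ is $R_0-R_0TR_0$.
Since $B$ has finite rank, the wave operators exist and are complete, and the
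S-matrix is the unitary operator
\[
S(\lambda)=1-2\pi i\,\cF_0(\lambda)T(\lambda+i0)\cF_0(\lambda)^*
\]
(see Yafaev \cite{Ya}). Plane waves annihilate $(H_0-z)C_c(\Gamma)$. Hence
\eqref{amp} holds with
\begin{equation}\label{tT}
t(z)=\Pi(z)T(z)\Pi(z)^T,\qquad
a(z;w,w')=\sum_{x,y}T(z;x,y)w^{-x}w'^{\,y}.
\end{equation}

We shall use the following observation twice. If $U,V$ are finite matrices,
then
\begin{equation}\label{null}
R_0\bigl((H_0-z)U+V(H_0-z)\bigr)R_0=UR_0+R_0V,
\end{equation}
and the $(x,y)$ entry of this matrix is zero when $x$ and $y$ both lie outside
a finite set.

\begin{lemma}\label{far}
Let $z\in\C_+$, and let $t,T$ be finite matrices with $t$ supported in
$\Sigma\times\Sigma$. If $R_0tR_0$ and $R_0TR_0$ have the same entries for
$x,y$ outside a finite set, then $t=\Pi T\Pi^T$.
\end{lemma}

\begin{proof}
We have $T-\Pi T\Pi^T=(1-\Pi)T+\Pi T(1-\Pi)^T$. So by \eqref{null}, the matrix
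$t'=t-\Pi T\Pi^T$ satisfies $(R_0t'R_0)(x,y)=0$ for $x,y$ outside a finite
set. By Lemma \ref{normal}(a), if $c\in C_c(\Sigma)$ and $R_0c$ is finitely
supported, then $c=0$. Apply this first to $c=t'R_0\delta_y$ for distant $y$,
and then to the rows of $t'$.
\end{proof}

\subsection{Jost functions}

In this subsection $S$ is any family satisfying (C1) and (C2a). We extend $t$
to the lower half plane by $t(\bar z)=t(z)^*$. Then $t$ is holomorphic outside
$I\cup\cE$ and has at most a pole at $\infty$. Subscripts $\pm$ denote the
boundary values at $\lambda\pm i0$. By Lemma \ref{normal}(b), the unitarity of
$S$ gives
\begin{equation}\label{unitarity}
t_+-t_-=-2\pi i\,t_-\rho\,t_+=-2\pi i\,t_+\rho\,t_-
\qquad\text{on }\R\setminus\cE.
\end{equation}
Moreover $\det S=\det(1-2\pi i\rho t_+)$, which is real-analytic on
$\R\setminus\cE$.

A \emph{Jost function of degree $n\in\Z$} is a function $D$, holomorphic and
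non-zero near $\overline{\C_+}\setminus\cE$, such that
\begin{itemize}
\item $z^{-n}D(z)\to1$ as $z\to\infty$, and $\det S=\overline D/D$ on
$\R\setminus\cE$;
\item the product of $D$ with any minor of $t$ is
$O((\Im z)^{-\varepsilon})$ near each $e\in\cE$, for every $\varepsilon>0$.
\end{itemize}
We extend it by $D(\bar z)=\overline{D(z)}$.

\begin{lemma}\label{poly}
Let $D$ be a Jost function of degree $n$. Let $\Lambda\supset\Sigma_0$ be
finite, let $g(z)$ be the $\Lambda\times\Lambda$ block of $R_0(z)$, and let
\[
\Phi(z)=\begin{pmatrix}t\\ 1-gt\end{pmatrix},
\]
a $2|\Lambda|\times|\Lambda|$ matrix.
\begin{enumerate}
\item[\rm(a)] The product of $D$ with any maximal minor of $\Phi$ is a
polynomial.
\item[\rm(b)] $D$ and the entries of $t$ belong to $\mathbb F_e$ for each
$e\in\cE$.
\item[\rm(c)] Condition {\rm(C2c)} holds, and
$n-\nu=\sum_{e\in\cE}(\ord_eD-k_e)\ge0$.
\end{enumerate}
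\end{lemma}

\begin{proof}
The maximal minors of $\binom t1$ are, up to sign, the minors of $t$. We have
\[
\Phi=\begin{pmatrix}1&0\\-g&1\end{pmatrix}\begin{pmatrix}t\\1\end{pmatrix}.
\]
So by the Cauchy--Binet formula, the minors of $t$ and the maximal minors of
$\Phi$ are linear combinations of each other, with coefficients polynomial in
the entries of $g$.

From \eqref{unitarity} and $g_+-g_-=2\pi i\rho$ we get
$\Phi_+=\Phi_-(1-2\pi i\rho t_+)$. Thus a maximal minor $\mu$ of $\Phi$
satisfies $\mu_+=\mu_-\det S$. The function $p=D\mu$ therefore has no jump,
and it is holomorphic in $\C\setminus\cE$. Near $e\in\cE$ it is
$O(|\Im z|^{-1/2})$ by Lemma \ref{threshold}. The integral of $|p|$ over the
circle $|z-e|=\delta$ then tends to $0$ with $\delta$, so the singularity is
removable. Since $p$ has polynomial growth, (a) follows.

By (a) and the first paragraph, $D$ and the entries of $Dt$ lie in $\cO_e[L]$.
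This gives (b). The first paragraph and \eqref{hardy} also give
\[
-k_e=\min_\mu\ord_e\mu=\min_\mu\ord_e(D\mu)-\ord_eD .
\]
Hence $\ord_eD-k_e$ is a non-negative integer. Choose a continuous branch of
$\arg D$ on $\overline{\C_+}\setminus\cE$. By \eqref{hardy}, it has one-sided
limits at $e$ on the real axis, with jump $-\pi\ord_eD$. Since
$\arg\det S=-2\arg D$, we get (C2c). The total change of $\arg D$ from
$-\infty$ to $+\infty$ is $-\pi n$. Thus $n=\sum_e\ord_eD+\Delta/2\pi$, which
proves (c).
\end{proof}

\begin{lemma}\label{jost}
If {\rm(C1)} and {\rm(C2)} hold, then $\nu$ is an integer and there is a Jost
function of degree $\nu$.
\end{lemma}

\begin{proof}
By (C2c) we can write $\det S=\exp(-2\pi i\xi)$, where $\xi$ is real-analytic
on $\R\setminus\cE$, vanishes near $-\infty$, and has the jump $-k_e$ at each
$e\in\cE$. To the right of $\cE$ we have $\xi=-\nu$, so $\nu\in\Z$. Take
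$b>\max\cE$ and put
\[
D(z)=(z-b)^\nu\exp\int_{-\infty}^b\frac{\xi(\lambda)}{\lambda-z}\,d\lambda .
\]
The singularities of the two factors at $b$ cancel. The function $D$ continues
without zeros across $\R\setminus\cE$, where its argument is $\pi(\xi+\nu)$.
Near $e$, $\xi$ is the sum of a step function and a function tending to $0$ at
$e$. Hence $|D(z)|\le C_\varepsilon|z-e|^{k_e}(\Im z)^{-\varepsilon}$ for
every $\varepsilon>0$. Together with the definition of $k_e$, this gives the
required bound.
\end{proof}

\begin{prop}\label{necessity}
The S-matrix of a finite defect on $l^2(\Gamma)\oplus\C^n$ satisfies
{\rm(C1)} and {\rm(C2)}, and $\nu\le n$.
\end{prop}

\begin{proof}
Let $B$ be supported on $\C^W\oplus\C^n$ with $W\subset\Gamma$ finite, and let
$\tilde g=R_0|_{W\times W}\oplus(-z^{-1})$. Then
$\tilde T=B(1+\tilde gB)^{-1}$. Put $D=z^n\det(1+\tilde gB)$. The product of
$D$ with a minor of $\tilde T$ is $\pm z^n$ times a maximal minor of
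$\binom{B}{1+\tilde gB}$. As $z^{-1}$ occurs in only $n$ rows, this is a
polynomial in $z$ and the entries of $R_0$. By \eqref{tT}, the same is true
for the minors of $t$.

The function $D$ has no zeros in $\C_+$, and by \eqref{hardy} it has finitely
many real zeros. Let $\cE$ consist of these and of $\cT$. Then (C1) and (C2a)
hold. Since
\[
1-2\pi i(\rho\oplus0)\tilde T_+=(1+\tilde g_-B)(1+\tilde g_+B)^{-1},
\]
$D$ is a Jost function of degree $n$. Lemma \ref{poly} gives (C2c) and
$\nu\le n$.

By the spectral theorem, $(z-e)\tilde T(z)\to BE_H(\{e\})B\ge0$ as $z\to e$
vertically, where $E_H$ is the spectral measure of $H$. So $(z-e)t(z)$ has a
non-negative vertical limit. By \eqref{hardy}, the limit holds in
$\overline{\C_+}$. This is (C2b).
\end{proof}

\section{Analytic continuation and construction of a defect}

In this section we assume (C1) and (C2). Let $t(z)=O(|z|^{n_0})$ at infinity,
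with an integer $n_0\ge0$. Let $\Lambda$ be a finite set containing all
vertices at distance at most $n_0$ from $\Sigma_0$, and put
$\Omega=\Gamma\setminus\Lambda$. Our candidate for the resolvent is
\[
G(z)=R_0(z)-R_0(z)t(z)R_0(z).
\]
We denote by $G_\Omega$ its compression to $l^2(\Omega)$, and by $H_\Omega$,
$H_\Lambda$ the compressions of $H_0$. For a matrix $P$ we write
$\Re P=(P+P^*)/2$ and $\Im P=(P-P^*)/2i$.

The first lemma shows that unitarity cancels the logarithms of $R_0$ in the
residues of $G$.

\begin{lemma}\label{residue}
For $f\in C_c(\Gamma)$ and $e\in\cE$, the function $(e-z)(G(z)f,f)$ has a
non-negative limit as $z\to e$ in $\overline{\C_+}$.
\end{lemma}

\begin{proof}
We restrict all matrices to a finite set containing $\Sigma_0$ and the support
of $f$. By Lemmas \ref{threshold}, \ref{jost}, \ref{poly}(b) and
\eqref{hardy},
\[
R_0(z)=\beta_0+\beta_1L+O(|z-e|^{1/4}),\qquad
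(z-e)t(z)=\tau(L)+O(|z-e|^{1/4}).
\]
Here $\beta_0,\beta_1$ are constant matrices, and $\tau$ is rational with
$\tau(\infty)=C_e$.

On the real axis $L=u+i\kappa$, where $u=\log|\lambda-e|$ and
$\kappa\in\{0,\pi\}$. Thus
\[
\pi\rho(\lambda)=P_\kappa(u)+O(|\lambda-e|^{1/4}),\qquad
P_\kappa(u)=\Im\beta_0+\kappa\Re\beta_1+u\Im\beta_1 .
\]
The principal minors of $P_\kappa(u)$ are polynomials in $u$, and they are
$\ge-o(1)$ as $u\to-\infty$ because $\rho\ge0$. Hence $P_\kappa(u)\ge0$ on a
half line $u<u_0$. If $P_\kappa(u)v=0$ at one point of this half line, then
the non-negative affine function $(P_\kappa(\cdot)v,v)$ vanishes identically.
It follows that both coefficients of $P_\kappa$ annihilate $v$.

By \eqref{unitarity}, $(\lambda-e)^2t_-\rho t_+=O(|\lambda-e|)$. So
$\tau^*P_\kappa\tau$, a rational function of $u$, decays exponentially as
$u\to-\infty$, and is therefore zero. Consequently $P_\kappa\tau=0$, and
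\[
(\Im\beta_0+\kappa\Re\beta_1)\tau=(\Im\beta_1)\tau=0 .
\]
These identities hold on a half line, hence for all $L$. Using both values of
$\kappa$, we get $\beta_1\tau=\beta_1^*\tau=0$ and
$\beta_0\tau=\beta_0^*\tau$. The same argument applied to $t_+\rho t_-$ gives
$\tau\beta_1=0$. Therefore
\[
(e-z)G(z)=(\beta_0+\beta_1L)\,\tau\,(\beta_0+\beta_1L)+o(1)
\longrightarrow\beta_0^*C_e\beta_0\ge0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{herglotz}
$\Im G_\Omega(z)\ge0$ for $z\in\C_+$.
\end{lemma}

\begin{proof}
Expanding the right-hand side and using \eqref{unitarity}, we find
\[
\Im G_+=\pi\,(1-t_+R_{0,+})^*\rho\,(1-t_+R_{0,+})\ge0
\qquad\text{on }\R\setminus\cE,
\]
as forms on $C_c(\Gamma)$. Let $f\in C_c(\Omega)$, let $c_e\ge0$ be the limits
in Lemma \ref{residue}, and put
\[
\varphi(z)=(G(z)f,f)-\sum_{e\in\cE}\frac{c_e}{e-z}.
\]
Then $\Im\varphi\ge0$ on $\R\setminus\cE$, and $\varphi=o(|z-e|^{-1})$ near
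each $e$. Also $\varphi\to0$ at infinity, by \eqref{neumann} and the choice of
$\Lambda$.

Remove from $\C_+$ the half discs of radius $\delta$ around $\cE$. Seen from a
fixed point $z$, their boundaries have harmonic measure $O(\delta)$. The
minimum principle gives $\Im\varphi(z)\ge-o(\delta^{-1})O(\delta)$. Thus
$\Im\varphi\ge0$, and the lemma follows.
\end{proof}

\begin{prop}\label{realization}
There are a Hilbert space $X$ with $\dim X\le|\Lambda|+\nu$ and a self-adjoint
operator
\[
H=\begin{pmatrix}H_\Omega&J^*\\ J&Q\end{pmatrix}
\quad\text{on }l^2(\Omega)\oplus X,
\]
with $J\delta_x=0$ for all but finitely many $x$, such that the compression of
$(H-z)^{-1}$ to $l^2(\Omega)$ is $G_\Omega(z)$.
\end{prop}

\begin{proof}
Let $J_0$ be the $\Lambda\times\Omega$ block of $H_0$, and let $g$ be as in
Lemma \ref{poly}. Put
\[
Y=1-gt,\qquad Z=(H_\Lambda-z)Y+t .
\]
The identity $(H_0-z)R_0=1$ gives $Z=H_\Lambda-z+J_01_\Omega R_0t$. By
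\eqref{neumann} and the choice of $\Lambda$, we have $Z=-z+O(1)$ and
$J_0^*Y=O(1)$ at infinity. Hence
\[
M(z)=J_0^*YZ^{-1}J_0=O(z^{-1}).
\]
This matrix is supported on the finitely many vertices of $\Omega$ adjacent to
$\Lambda$.

Let $D$ be the Jost function of Lemma \ref{jost}. The matrix $\binom YZ$ is
the product of a polynomial matrix with $\Phi$. By Lemma \ref{poly}(a), its
maximal minors become polynomials after multiplication by $D$. In particular
$p=D\det Z$ is a polynomial, and its degree is $|\Lambda|+\nu$. Each minor of
$YZ^{-1}$ is, up to sign, a maximal minor of $\binom YZ$ divided by $\det Z$.
By the Cauchy--Binet formula,
\begin{equation}\label{minors}
\text{$p$ times any minor of $M$, in any basis, is a polynomial.}
\end{equation}
In particular $M$ is rational.

Let $z\notin I\cup\cE$ and $p(z)\ne0$. For $f\in l^2(\Omega)$, put $u=G(z)f$
and $c=(R_0f)|_\Lambda$. Then $u_\Lambda=Yc$ and $(H_0-z)u=f-tc$. On $\Lambda$
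the last equation reads $Zc=-J_0u_\Omega$. On $\Omega$ it therefore reads
\[
(H_\Omega-z-M(z))u_\Omega=f .
\]
Thus $G_\Omega$ is a right inverse of $H_\Omega-z-M$. This operator is
Fredholm of index zero, so
\begin{equation}\label{schur}
G_\Omega(z)=(H_\Omega-z-M(z))^{-1}.
\end{equation}

By Lemma \ref{herglotz} and \eqref{schur}, $\Im(z+M(z))\ge0$ in $\C_+$, and
$M$ is Hermitian for large real $z$. The Herglotz representation of the
rational function $z+M(z)$ gives
\[
M(z)=\sum_j\frac{M_j}{a_j-z},
\]
with finitely many distinct real $a_j$ and $M_j\ge0$. In a basis diagonalizing
$M_j$, a principal minor of $M$ has a pole of order $\operatorname{rank}M_j$
at $a_j$. By \eqref{minors}, $\sum_j\operatorname{rank}M_j\le\deg p$.

Now take $X=\bigoplus_j\operatorname{Ran}M_j$, $Q=\bigoplus_ja_j$ and
$Jf=(M_j^{1/2}f)_j$. Then $M=J^*(Q-z)^{-1}J$, and \eqref{schur} is the Schur
complement formula for $(H-z)^{-1}$.
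\end{proof}

\section{Resolvent estimates}

We first check that potentials are causal.

\begin{lemma}\label{bornlemma}
If $q$ is a finitely supported real potential, then the amplitude of $H_0+q$
satisfies \eqref{born}, and hence {\rm(C3)}.
\end{lemma}

\begin{proof}
Let $R(z)=(H_0+q-z)^{-1}$. By \eqref{tT},
\[
a(z;w,w')=\sum_xq(x)(w'/w)^x
-\sum_{x,y}q(x)R(z;x,y)q(y)\,w^{y-x}(w'/w)^y .
\]
Since $w^x$ is a positive solution of $H_0u=zu$, we have $w^y\le zw^x$ for
$y\sim x$. Hence $w^{y-x}\le z^{\dist(x,y)}$ for all $x,y$. By
\eqref{neumann}, the second sum is $O(z^{-1})$.
\end{proof}

In the opposite direction, (C3) implies that $G$ has the same leading terms at
infinity as $R_0$.

\begin{lemma}\label{causal}
Assume {\rm(C1)--(C3)}. Then for $x,y$ outside a finite set,
\[
G(z;x,y)-R_0(z;x,y)=O(|z|^{-\dist(x,y)-2}),\qquad z\to\infty .
\]
\end{lemma}

\begin{proof}
Fix a corner $\sigma$. For a matrix $P$ put
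$P^\sigma(x,y)=z^{\sigma\cdot(y-x)}P(x,y)$. This is a conjugation, so it
respects products. Entry by entry,
\begin{equation}\label{conj}
(H_0-z)^\sigma=z\bigl(N_\sigma+O(z^{-1})\bigr),\qquad R_0^\sigma=O(z^{-1}).
\end{equation}

Consider the matrices
\[
T=t-(H_0-z)U-V(H_0-z),
\]
where $U,V$ are finite matrices whose entries are Laurent polynomials in $z$.
All of them satisfy $\sum T(z;x,y)w^{-x}w'^{\,y}=a(z;w,w')$ for
$w,w'\in\cM_z^\C$. We claim that one of them has $T^\sigma=O(1)$.

Suppose that $T^\sigma=z^m(T_0+O(z^{-1}))$ with an integer $m\ge1$. Insert
$w=w_\sigma(z,s)$ and $w'=w_\sigma(z,s')$ from Lemma \ref{infinity}. For $s'$
close to $s$, (C3) gives
\[
\sum_{x,y}T_0(x,y)\,\omega_{-\sigma}(s)^x\,\omega_\sigma(s')^y=0 .
\]
By analyticity this holds for all $s,s'$. Let $\mathcal K_\pm$ be the kernel
of the map which sends $f\in C_c(\Gamma)$ to the function
$s\mapsto\sum f(x)\omega_{\pm\sigma}(s)^x$. We have shown that $T_0$ lies in
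the kernel of the tensor product of these two maps, which is
\[
\mathcal K_-\otimes C_c(\Gamma)+C_c(\Gamma)\otimes\mathcal K_+ .
\]
By Lemma \ref{infinity}(b) and $N_{-\sigma}=N_\sigma^T$, it follows that
$T_0=N_\sigma U_0+V_0N_\sigma$ with finite matrices $U_0,V_0$. Define
$U_1,V_1$ by $U_1^\sigma=z^{m-1}U_0$ and $V_1^\sigma=z^{m-1}V_0$. By
\eqref{conj}, subtracting $(H_0-z)U_1+V_1(H_0-z)$ from $T$ lowers $m$ by one.
The claim follows after finitely many steps.

For such a $T$, \eqref{conj} gives $(R_0TR_0)^\sigma=O(z^{-2})$. By
\eqref{null},
\[
(R_0tR_0)(z;x,y)=O(|z|^{-\sigma\cdot(y-x)-2})
\]
for $x,y$ outside a finite set. There are finitely many corners, and Lemma
\ref{heights}(a) finishes the proof.
\end{proof}

\section{Proof of the main theorem}

\subsection{Causal fillings}

Let $\Lambda\subset\Gamma$ be finite and $\Omega=\Gamma\setminus\Lambda$. Let
$X$ be a finite-dimensional Hilbert space. A \emph{causal filling} of
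$\Lambda$ is a bounded self-adjoint operator $H$ on $l^2(\Omega)\oplus X$
which preserves $\cD=C_c(\Omega)\oplus X$ and satisfies
\begin{equation}\label{moments}
(H^j\delta_x,\delta_y)=(H_0^j\delta_x,\delta_y),\qquad
x,y\in\Omega,\quad 0\le j\le\dist(x,y).
\end{equation}

\begin{theorem}\label{rigid}
Every causal filling of $\Lambda$ has $\dim X\ge|\Lambda|$. If equality holds,
then $X$ has an orthonormal basis indexed by $\Lambda$ in which $H=H_0+q$,
where $q$ is a real potential.
\end{theorem}

We filter $\cD$ by the subspaces which waves coming from a given direction can
fill. Such subspaces are the basic tool of Belishev's boundary control method
(see \cite{BV}). The resulting family of filtrations resembles those of
Klyachko \cite{Kl}, and Step 3 below is an elementary version of the convexity
of apartments in a building (Tits \cite{Ti}). No result of these theories is
needed.

\begin{proof}
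\emph{Step 1: a basis for each side.}
For a side $K$ of $\cL$, define $\varphi_K(x)\in\cD$ by
$\varphi_K(x)=\delta_x$ for $x\in\Omega$, and
\[
\varphi_K(x)=H\varphi_K(x^K)-\sum_{y\sim x^K,\ y\ne x}\varphi_K(y)
\qquad\text{for }x\in\Lambda .
\]
By Lemma \ref{heights}(b), all vertices on the right have a larger value of
$\ell_K$ than $x$, so the recursion terminates. With $H_0$ in place of $H$ it
produces $\delta_x$. Unfolding it, we get finite sums
\[
\varphi_K(x)=\sum_{j\ge0,\ y\in\Omega}\gamma_{j,y}H^j\delta_y,\qquad
\delta_x=\sum_{j\ge0,\ y\in\Omega}\gamma_{j,y}H_0^j\delta_y
\]
with the same coefficients. For $\ell\in K$ we have
$\ell\cdot x^K=\ell\cdot x+1$, and $\ell\cdot y\ge\ell\cdot x$ for
$y\sim x^K$. By induction, only terms with $j\le\ell\cdot(y-x)$ for all
$\ell\in K$ occur.

Let $K,K'$ be sides with $\ell\in K$ and $-\ell\in K'$. We claim that
\begin{equation}\label{pairing}
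(H^m\varphi_K(x),\varphi_{K'}(x'))=(H_0^m\delta_x,\delta_{x'})
\qquad\text{if }0\le m\le\ell\cdot(x-x').
\end{equation}
Indeed, the left-hand side is a combination of terms
$(H^{m+j+j'}\delta_y,\delta_{y'})$ with $j\le\ell\cdot(y-x)$ and
$j'\le\ell\cdot(x'-y')$. Then $m+j+j'\le\ell\cdot(y-y')\le\dist(y,y')$, and
\eqref{moments} applies.

Let $f=\sum c(x)\varphi_K(x)$ with $0\neq c\in C_c(\Gamma)$, and let $b$ be
the minimum of $\ell\cdot x$ on the support of $c$. By \eqref{pairing} with
$m=0$,
\begin{equation}\label{leading}
(f,\varphi_{K'}(x'))=c(x')\qquad\text{whenever }\ell\cdot x'\le b .
\end{equation}
In particular $f\ne0$. So the $\varphi_K(x)$, $x\in\Lambda$, are linearly
independent modulo $C_c(\Omega)$, and $\dim X\ge|\Lambda|$.

From now on let $\dim X=|\Lambda|$. Then $(\varphi_K(x))_{x\in\Gamma}$ is an
algebraic basis of $\cD$ for every $K$.

\emph{Step 2: leading coefficients.}
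For $0\ne f\in\cD$, let $c_K$ be its coefficient function in the basis
$\varphi_K$. For $\ell\in K$, let $b_f(\ell)$ be the minimum of $\ell\cdot x$
on the support of $c_K$. We call the numbers $c_K(x)$ with
$\ell\cdot x=b_f(\ell)$ the \emph{leading coefficients} of $f$ at $\ell$.

The left-hand side of \eqref{leading} does not involve $K$. Hence $b_f(\ell)$
and the leading coefficients do not depend on the choice of the side
$K\ni\ell$. In particular $b_f$ is continuous on $\cL$. Moreover,
\begin{equation}\label{width}
b_f(\ell)+b_f(-\ell)\le0 .
\end{equation}
For otherwise, expanding $f$ in the bases $\varphi_K$ and $\varphi_{K'}$ and
using \eqref{pairing}, we would get $(f,f)=0$.

If $f\in X$, then by \eqref{leading} a leading coefficient at a vertex
$x'\in\Omega$ equals $(f,\delta_{x'})=0$. Thus
\begin{equation}\label{inLambda}
b_f(\ell)\in\{\ell\cdot y;\ y\in\Lambda,\ c_K(y)\neq0\}
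\qquad\text{for }0\neq f\in X,\quad\ell\in K .
\end{equation}

\emph{Step 3: a vector located at one vertex.}
Assume $\Lambda\ne\emptyset$. Let $\ell_0$ be as in Lemma \ref{heights}(d),
let $K_0\ni\ell_0$ be a side, and let $x_0$ be the vertex of $\Lambda$ where
$\ell_0$ is largest. Let $f$ be the orthogonal projection of
$\varphi_{K_0}(x_0)$ onto $X$. Then $c_{K_0}(x_0)=1$, and $c_{K_0}$ vanishes
on the rest of $\Lambda$. By \eqref{inLambda}, $b_f(\ell_0)=\ell_0\cdot x_0$.
We claim that
\begin{equation}\label{linear}
b_f(\ell)=\ell\cdot x_0\qquad\text{for all }\ell\in\cL .
\end{equation}

Suppose that $b_f(\ell_1)<\ell_1\cdot x_0$ for some $\ell_1$. Take the path
$\ell_s$ of Lemma \ref{heights}(d), and put
$h(s)=b_f(\ell_s)-\ell_s\cdot x_0$. Then $h(0)=0$ and $h(1)<0$. Let $s_0$ be
the largest zero of $h$. By \eqref{inLambda} and the finiteness of $\Lambda$,
there are $y\in\Lambda$ and a sequence $s_j\downarrow s_0$ with
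\[
\ell_{s_j}\cdot(y-x_0)=h(s_j)<0 .
\]
Then $y\ne x_0$, so $\ell_0\cdot(y-x_0)<0$. By continuity,
$\ell_{s_0}\cdot(y-x_0)=0$. This contradicts Lemma \ref{heights}(d). Thus
$b_f(\ell)\ge\ell\cdot x_0$ on all of $\cL$, and \eqref{width} gives
\eqref{linear}.

Now let $f$ have a non-zero leading coefficient at $\ell$ at a vertex $y$.
Then $c_K(y)\ne0$ for every side $K\ni\ell$. By \eqref{linear},
$\ell'\cdot(y-x_0)\ge0$ for all $\ell'$ in these sides, with equality at
$\ell'=\ell$. These sides form a neighborhood of $\ell$ in $\cL$, so $y=x_0$
by Lemma \ref{heights}(c).

The number $c_K(x_0)$ is a leading coefficient at every point of $K$, so it is
the same for any two sides which meet. Since $\cL$ is connected, $c_K(x_0)=1$
for all $K$. We have proved that
\begin{equation}\label{expansion}
f=\varphi_K(x_0)+\sum_{\ell\cdot y>\ell\cdot x_0}c_K(y)\varphi_K(y)
\qquad\text{whenever }\ell\in K .
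\end{equation}

\emph{Step 4: induction.}
Pair the expansions \eqref{expansion} for $\ell$ and for $-\ell$. By
\eqref{pairing} we get $(f,f)=1$. Given $x'\in\Omega$, choose $\ell$ with
$\ell\cdot(x_0-x')=\dist(x_0,x')$. The vertices $y$ in the sum in
\eqref{expansion} satisfy $\dist(y,x')>\dist(x_0,x')$. Hence \eqref{pairing}
gives
\[
(H^mf,\delta_{x'})=(H_0^m\delta_{x_0},\delta_{x'}),\qquad
0\le m\le\dist(x_0,x').
\]
If we rename $f$ as $\delta_{x_0}$, then $H$ becomes a causal filling of
$\Lambda\setminus\{x_0\}$, with the space $X\ominus\C f$ of dimension
$|\Lambda|-1$.

After $|\Lambda|$ steps, $H$ is an operator on $l^2(\Gamma)$ which satisfies
\eqref{moments} for all $x,y\in\Gamma$. The case $j=1$ says that $H-H_0$ is
diagonal.
\end{proof}

\begin{rem}
Theorem \ref{rigid} is false on $\Z$, where $\cL=\{\pm1\}$ is disconnected.
Giving the two edges at $0$ the weights $2$ and $1/2$ produces a causal
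filling of $\{0\}$ with $\dim X=1$.
\end{rem}

\subsection{Proof of Theorems \ref{main} and \ref{defect}}

The S-matrix of a finite defect satisfies (C1) and (C2) by Proposition
\ref{necessity}. Conversely, assume (C1) and (C2). Then $\nu\in\Z$ by Lemma
\ref{jost}. Take $H$ from Proposition \ref{realization}. Its direct sum with
the zero operator on $\C^\Lambda$ is a finite defect on
$l^2(\Gamma)\oplus X$, whose resolvent agrees with $G$ on
$\Omega\times\Omega$. By Lemma \ref{far} and \eqref{tT}, its S-matrix is $S$.

Assume also (C3), and choose $\Lambda$ so large that it contains the finite
set of Lemma \ref{causal}. For $x,y\in\Omega$ and large $z$,
\[
G(z;y,x)-R_0(z;y,x)=-\sum_{j\ge0}\bigl((H^j-H_0^j)\delta_x,\delta_y\bigr)z^{-j-1}.
\]
By Lemma \ref{causal}, $H$ is a causal filling of $\Lambda$. Theorem
\ref{rigid} and Proposition \ref{realization} give
\[
|\Lambda|\le\dim X\le|\Lambda|+\nu .
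\]
Thus $\nu\ge0$, and Theorem \ref{defect} is proved.

If (C4) holds as well, then $\dim X=|\Lambda|$. By Theorem \ref{rigid},
$H=H_0+q$ with $q$ real. The potential vanishes on $\Omega$, since the
compression of $H$ to $l^2(\Omega)$ is $H_\Omega$. By Lemma \ref{far}, the
S-matrix of $H_0+q$ is $S$.

Conversely, let $S$ be the S-matrix of $H_0+q$. Proposition \ref{necessity}
with $n=0$ gives (C1), (C2) and $\nu\le0$. Lemma \ref{bornlemma} gives (C3)
and \eqref{born}. Then $\nu\ge0$ by Theorem \ref{defect}, so (C4) holds.

It remains to recover $q$ from \eqref{born}. For $\sigma=(1,1,-1)$ and $s'$
close to $s$,
\[
\lim_{z\to+\infty}a\bigl(z;w_\sigma(z,s),w_\sigma(z,s')\bigr)
=\sum_xq(x)\Bigl(\frac{s'}{s}\Bigr)^{x_1}\Bigl(\frac{1-s'}{1-s}\Bigr)^{x_2}.
\]
The pairs $(s'/s,(1-s')/(1-s))$ cover an open subset of $\R^2$. So we know the
coefficients of this Laurent polynomial, which are the sums $q(x)+q(y)$ over
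the edges parallel to $\be_3$. The other corners give these sums for the
remaining edges. As $\Gamma$ is connected and $q$ is finitely supported, they
determine $q$. This completes the proof of Theorem \ref{main}. \qed

\begin{rem}
Neither (C3) nor (C4) can be omitted. Let $g_0=R_0(z;0,0)$.

Attaching a pendant vertex at $0$ gives $t=(z+g_0)^{-1}$ on
$\Sigma_0=\{0\}$. This satisfies (C1)--(C3). Its amplitude tends to zero, so
by \eqref{born} it does not come from a potential. This is the ambiguity of
Castillejo, Dalitz and Dyson \cite{CDD}.

Halving the three bonds at $0$ gives $t=-3z/(1-3zg_0)$, with the Jost function
$(1-3zg_0)/4$. Here $\nu=0$ by Lemma \ref{poly}(c), but (C3) fails.
\end{rem}

\section{The triangle lattice and the lattices $\Z^d$}

Let now $\Gamma=\Z^d$, $d\ge2$, with $x\sim y$ if $y-x\in\mathcal P$. We take
either $\mathcal P=\{\pm\be_1,\dots,\pm\be_d\}$, the square lattice, or $d=2$
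and $\mathcal P=\{\pm\be_1,\pm\be_2,\pm(\be_1-\be_2)\}$, the triangle lattice.
Put $p(w)=\sum_{v\in\mathcal P}w^v$ and $\cM_z^\C=\{w;\ p(w)=z\}$. On
$\cM_\lambda$ we use the measure given by
$dm_\lambda\,d\lambda=d\theta/(2\pi)^d$, where $w_j=\exp(i\theta_j)$. For the
square lattice let
\[
\cT=\{2d-4j;\ 0\le j\le d\},\qquad\Sigma=\{x;\ 0\le x_1<2\},
\]
and for the triangle lattice let
\[
\cT=\{-3,-2,6\},\qquad\Sigma=\{x;\ 0\le x_1+x_2/2<2\}.
\]
In both cases $I=[\min\cT,\max\cT]\setminus\cT$.

\begin{theorem}
With these definitions, Theorems \ref{main}, \ref{defect} and \ref{rigid} hold
on the triangle lattice and on the square lattice $\Z^d$ for every $d\ge2$.
\end{theorem}

\begin{proof}
We verify the four lemmas of Section 2, and then the uniqueness of $q$.

\emph{Lemma \ref{heights}.} Let $\cL$ be the boundary of the cube or hexagon
\[
\{\ell\in\R^d;\ \ell\cdot v\le1\text{ for all }v\in\mathcal P\}.
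\]
It is symmetric, and it is connected because $d\ge2$. Its sides are the facets
$K=\{\ell\cdot v=1\}$, $v\in\mathcal P$. Its corners are its vertices, which
are integer vectors. For each corner $\sigma$, the elements $v$ of
$\mathcal P$ with $\sigma\cdot v=1$ form a basis $v_1,\dots,v_d$ of $\Z^d$,
and the cones spanned by these bases cover $\R^d$. This gives (a). For (b),
take $x^K=x+v$ and let $\ell_K$ be the center of $K$. Part (c) is clear. For
(d), choose $\ell_0$ with rationally independent entries, and move from
$\ell_0$ towards $-\ell_0$ along the section of $\cL$ by a half plane which
contains $\ell_1$ and is bounded by $\R\ell_0$.

\emph{Lemma \ref{normal}.} Part (a) is proved as before, with the level
function $x_1$ or $x_1+x_2/2$. Its increments are $\pm1$ for the steps
$\pm\be_1$, and at most $1/2$ in modulus for the other steps.

For (b), we note that $p-\lambda$ is irreducible for $\lambda\in I$. On the
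triangle lattice it is $\alpha\tilde\alpha-(\lambda+3)$. On the square lattice,
write $p=w_1+w_1^{-1}+p'$. A factorization of $w_1^2+(p'-\lambda)w_1+1$ would
give $\lambda-p'=u+u^{-1}$, where $u$ is a constant multiple of a monomial.
This happens only for $d=2$, $\lambda=0$.

Now $\cM_\lambda$ is a totally real submanifold of maximal dimension in the
smooth part of $\cM_\lambda^\C$. A Laurent polynomial which vanishes on it
vanishes on an open subset of $\cM_\lambda^\C$, and so is divisible by
$p-\lambda$. Part (b) then follows from (a).

\emph{Lemma \ref{infinity}.} The parameter $s$ now runs over the open simplex
$s_j>0$, $\sum s_j=1$. Define $\omega_\sigma(s)$ by
$\omega_\sigma(s)^{v_j}=s_j$, and $w$ by $w^{v_j}=z\eta s_j$. The equation
$p(w)=z$ becomes $\eta+O(z^{-1})=1$, which has a real solution
$\eta=1+O(z^{-1})$. In the variables $u_j=w^{v_j}$, the rows of $N_\sigma$
correspond to the monomial multiples of $u_1+\dots+u_d-1$. These span the
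ideal of Laurent polynomials vanishing on the simplex.

\emph{Lemma \ref{threshold}.} The triangle lattice is covered by the Appendix,
since its symbol is $|\alpha|^2-3$. For the square lattice we use the main
theorem of Ito and Jensen \cite{IJ}. It states that for $e\in\cT$ and
$z\in\C_+$ with $|z-e|<4$, the kernel $R_0(z;x,y)$ equals
\[
\varphi+(z-e)^{(d-2)/2}\psi\quad(d\text{ odd}),\qquad
\varphi+(z-e)^{(d-2)/2}\psi\log(z-e)\quad(d\text{ even}),
\]
where $\varphi,\psi$ are holomorphic in $|z-e|<4$.

The proofs in Sections 3--6 now apply. Finally, \eqref{born} determines the
Laurent polynomial $\sum q(x)w^x$ at the points $u_j=s_j'/s_j$ with $s'$ close
to $s$. For $d\ge2$ these points cover an open subset of $\R^d$, so $q$ is
determined.
\end{proof}

\appendix
\section{Proof of Lemma \ref{threshold}}

We have $R_0(z)=(H_0+z)(H_0^2-z^2)^{-1}$. On each sublattice, $H_0^2$ is the
Fourier multiplier
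\[
r(\theta)=|\alpha|^2=3+2\cos\theta_1+2\cos\theta_2+2\cos(\theta_1-\theta_2).
\]
It therefore suffices to study $F(z^2)$, where
\[
F(\zeta)=\int_{\mathbb T^2}\frac{b(\theta)}{r(\theta)-\zeta}\,d\theta
=\int_\R\frac{h(s)}{s-\zeta}\,ds .
\]
Here $b$ is a trigonometric polynomial, and $h(s)$ is the integral of
$b/|\nabla r|$ over the curve $r=s$.

The function $r$ has two minima with value $0$, three saddles with value $1$,
and one maximum with value $9$. The Hessian determinants there are $3$, $-4$
and $12$. Away from the critical values $h$ is real-analytic, so $F$ continues
across the real axis from either side.

Shift a critical value to $0$, and choose analytic Morse coordinates $y$ at
the critical points of this level. At an extremum $r=\pm|y|^2$. In polar
coordinates, a small disc contributes $\psi(s)1_{\pm s>0}$ to $h$, with $\psi$
analytic near $0$.

At a saddle $r=y_1y_2$. Expand the density in a power series which converges
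absolutely on a square $|y_1|,|y_2|\le\delta$. The monomial $y_1^my_2^n$
contributes
\[
s^n\int_{|s|/\delta\le|y_1|\le\delta}y_1^{m-n}\frac{dy_1}{|y_1|}=
\begin{cases}
0,&m-n\text{ odd},\\[2pt]
\dfrac{2(s^n\delta^{m-n}-s^m\delta^{n-m})}{m-n},&m-n\ne0\text{ even},\\[8pt]
2s^n\log(\delta^2/|s|),&m=n,
\end{cases}
\]
and the sum converges for $|s|<\delta^2$. Outside these squares the level
curves consist of compact arcs which, together with their end points, depend
analytically on $s$. Altogether, near $s=0$,
\[
h(s)=\psi_1(s)+\psi_2(s)1_{s>0}+\psi_3(s)\log|s|
\]
with analytic $\psi_j$. The function defined for $\pm\Im\zeta>0$ by
\[
\pm i\pi\psi_1(\zeta)-\psi_2(\zeta)\log(-\zeta)
\pm i\pi\psi_3(\zeta)\log(\mp i\zeta)
\]
has the same jump $2\pi ih$ as $F$. The difference of the two is holomorphic
in a punctured disc. It is $O(|\Im\zeta|^{-1/2})$ because $h\in L^2$, so its
singularity is removable.

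Finally, undo the shift and put $\zeta=z^2$. For $e\ne0$, $\log(z^2-e^2)$ is
$L$ plus a holomorphic function. For $e=0$ only minima occur, so
$\psi_1=\psi_3=0$. The formula is then valid in the slit disc, and
$\log(-z^2)=2L-i\pi$. \qed

\end{document}
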